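\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\def\Q{{\mathbf{Q}}} \def\R{{\mathbf{R}}} \def\F{{\mathbf{F}}}
\def\Fb{{\overline{\mathbf{F}}_p}}
\def\Gal{{\rm Gal}} \def\End{{\rm End}} \def\Aut{{\rm Aut}}
\def\Tr{{\rm Tr}} \def\sep{{\rm sep}}
\def\phi{{\varphi}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title{A Schinzel--Zassenhaus theorem for Drinfeld modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a class of Drinfeld modules we prove that every non-torsion point of degree $d$ has
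local canonical height at least $c/d$ at some place. The dependence on $d$ is optimal. The
class contains every Drinfeld module with complex multiplication by a function field, of
any genus, whose constant field is prime. It also contains modules without complex
multiplication of every rank $r\geq 2$. We deduce a quantitative form of the discreteness
in Taelman's unit theorem.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Take a number field $F$ of degree $d$ and an element $z\in F\otimes_\Q\R$ such that
$\exp(z)$ is a unit of infinite order. The discreteness in Dirichlet's unit theorem says
that $z$ stays away from the purely imaginary subspace. Schinzel and Zassenhaus asked how
far away, and Dimitrov \cite{Dimitrov} found the answer: some component of $z$ has real
part at least $(\log 2)/4d$. Up to the constant this cannot be improved.

Taelman \cite{Taelman10} proved a unit theorem for Drinfeld modules, according to which the
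logarithms of the integral points form a lattice. His class number formula
\cite{Taelman12} expresses the covolume of this lattice in terms of an $L$-value and the
class module. Neither result says how close a non-torsion unit can come to the span of the
periods, which takes the place of the imaginary subspace.

That is a question about canonical heights. Denis \cite{Denis} conjectured the Lehmer bound
$\hat h(x)\geq c/d$ for non-torsion points of degree $d$, and proved it up to a factor
$(\log\log d/\log d)^3$ for separable points of the Carlitz module. Demangos
\cite{Demangos} obtained bounds of a similar shape for modules with many supersingular
primes. Bosser and Galateau \cite{BG} sharpened the case of complex multiplication, and gave
a bound polynomial in $d$ for every Drinfeld module. The analogue of the
Schinzel--Zassenhaus conjecture asks for the bound $c/d$ with $\hat h$ replaced by the
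largest local height. For arbitrary points, the results just quoted miss it by at least a
power of $\log d$.

Over number fields, Dimitrov's method has been carried over to certain polynomial
dynamical systems by Habegger and Schmidt \cite{HS24,HS26} and by Hao \cite{Hao}. It uses
analytic continuation around connected Julia sets. It does not seem to apply to Drinfeld
modules, whose Julia sets at the infinite places are Cantor sets.

We prove the bound $c/d$ for Drinfeld modules of arbitrary rank, over any curve with prime
constant field, under a condition at two primes. We keep Dimitrov's plan, which is to show
that a polynomial with small roots that is congruent to a perfect power is a perfect power.
In place of capacity theory we use the derivation of the base field and interpolation on
torsion points. Denis's conjecture itself remains open.

Section \ref{statement} contains the statements. The criterion for perfect powers is
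established in section \ref{criterion}, and the main theorem is deduced from it in section
\ref{proof}. Section \ref{examples} treats complex multiplication and further examples, and
section \ref{units} returns to the unit lattice.

\section{Statement}\label{statement}

Let $k$ be a global function field \emph{with constant field $\F_p$}, let $\infty$ be a
place of $k$, of any degree, and let $A$ be the ring of functions regular outside $\infty$.
Let $K\subset\bar k$ be a finite extension of $k$ and $E$ a Drinfeld $A$-module over $K$ of
generic characteristic and rank $r\geq1$. We write $\phi_a\in K[X]$ for the additive
polynomial by which $a\in A$ acts, and $E[a]\subset\bar k$ for its kernel. We say that $E$
has good reduction at a finite place if the $\phi_a$ with $a\neq0$ have integral
coefficients and unit leading coefficients there.

Normalize the absolute values of $k$ in the usual way, so that the product formula holds
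and $|a|_\infty=\#A/a$. The letter $w$ denotes an extension of one of them to $\bar k$. The
local canonical height of $x\in\bar k$ is
\[
	\hat h_w(x)=\lim_{n\to\infty}\frac{\log^+|\phi_{a^n}(x)|_w}{\deg\phi_{a^n}}
\]
for any non-constant $a$, see \cite{Poonen}. It differs from $\log^+|x|_w$ by a bounded
function, and is equal to it at places of good reduction. It satisfies
$\hat h_w(\phi_a(x))=\deg\phi_a\cdot\hat h_w(x)$ and is invariant under translation by
torsion points. Put
\[
	\mu(x)=\max_w\hat h_w(x).
\]
This is invariant under $\Aut(\bar k/K)$. By Northcott's theorem it is positive unless $x$
is torsion.

Consider the following two conditions on $E$.
\begin{enumerate}
\item[(C)] There is a prime element $a\in A$, unramified in $K$, such that $E$ has good
reduction at all places above $a$. Moreover there is a submodule $V^0\subset E[a]$,
isomorphic to $A/a$, which is the kernel of reduction on $E[a]$ for every $w$ above $a$.
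\item[(L)] There are a finite place $v\nmid a$ of $K$ of good reduction and an element
$b\in A$ that is a uniformizer at $v$, such that $\phi_b\equiv X^N$ modulo $v$, where $N$
is a power of the cardinality of the residue field of $v$.
\end{enumerate}
So (C) asks for an ordinary prime whose canonical subgroup is global, and (L) for one
supersingular place of Lubin--Tate type. Note that (C) forces $K/k$ to be separable.

\begin{theorem}\label{mainthm}
Suppose that $E$ satisfies {\rm (C)} and {\rm (L)}. Then there is a constant $c>0$ such
that
\[
	\mu(x)\geq\frac{c}{[K(x):K]}
\]
for all non-torsion $x\in E(\bar k)$.
\end{theorem}

The point $x$ need not be separable. The bound is optimal up to the constant, as one sees
by solving $\phi_{a^n}(x)=x_0$ for a fixed non-torsion $x_0$. In every rank $r\geq2$ there
are modules without complex multiplication that satisfy both conditions (Example
\ref{noncm}). For modules with complex multiplication the conditions can be dropped.

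\begin{theorem}\label{cmthm}
Suppose that $\End_{\bar k}(E)\otimes_Ak$ has degree $r$ over $k$ and constant field
$\F_p$. Then the conclusion of Theorem \ref{mainthm} holds. In particular, it holds for
every Drinfeld $A$-module of rank one.
\end{theorem}

For $w$ above $\infty$ let $\Lambda_w$ be the period lattice of $E$ at $w$. For a finite
extension $F$ of $K$ let $O_F$ be the integral closure of $A$ in $F$.

\begin{corollary}\label{unitcor}
Let $E$ be as in Theorem \ref{mainthm} or Theorem \ref{cmthm}, with coefficients in $O_K$.
There is a $c>0$ with the following property. If $[F:K]=d$, and if
$z\in F\otimes_kk_\infty$ is such that $\exp_E(z)$ is a non-torsion point of $E(O_F)$, then
\[
	\max_{w\mid\infty}\ \dist(z_w,k_\infty\Lambda_w)\geq c\,d^{-1/r}.
\]
\end{corollary}

\section{A criterion for $p$-th powers}\label{criterion}

\begin{proposition}\label{power}
Suppose that $E$ satisfies {\rm (C)}. Let $v\nmid a$ be a finite place of $K$ of good
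reduction, with completed local ring $O_v$ and uniformizer $\pi$. There exist $c_0>0$ and
an integer $m\geq1$ with the following property. Let $R\in K[X]$ be monic of degree
$D\geq 1$, and suppose that $\mu(\alpha)<c_0/D$ for all roots $\alpha$ of $R$. Then
$R\in O_v[X]$, and if $R$ is a $p$-th power in $(O_v/\pi^m)[X]$ then it is a $p$-th power
in $K[X]$.
\end{proposition}

To a polynomial $R$ that is not a $p$-th power we will attach a non-zero number $\Theta$.
We then estimate $\Theta$ at all places, independently of $D$, and apply the product
formula.

\subsection*{Notation}
Put $f=\phi_a$ and $Q=\deg f$. We write $f^j$ for the $j$-th iterate of $f$, and $V_j$ for
its kernel.

We may assume that $f$ is monic. Indeed, this is achieved by adjoining a $(Q-1)$-st root of
the leading coefficient of $f$ and rescaling the coordinate by it. At $v$ and above $a$ the
extension is unramified and the scaling factor is a unit. If $R$ is a $p$-th power modulo
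$\pi$ then $p\mid D$, so rescaling the roots of $R$ affects neither the hypothesis nor the
conclusion.

Let $S$ be the finite set of places of $K$ that are infinite or at which $f$ has a
non-integral coefficient. It contains neither $v$ nor a place above $a$. Take
$c_0=(\log p)/[K:k]$ and let $R$ be as in the proposition. Outside $S$ we have
$\hat h_w=\log^+|\cdot|_w$. A non-integral coefficient of $R$ would give a root with
$D\log|\alpha|_w\geq c_0$, so $R$ is integral outside $S$.

Let $\partial=d/da$, a derivation of $K^\sep$. For a polynomial $G$ we write $G'$ for its
derivative in $X$, and $G^\partial$ for the result of applying $\partial$ to its
coefficients. Define linear forms $\lambda$ and $\lambda^+$ on $K^\sep[X]$ by
\[
	\frac{R'}{R}=\sum_{i\geq0}\lambda(X^i)X^{-i-1},\qquad
	-\frac{R^\partial}{R}=\sum_{i\geq0}\lambda^+(X^i)X^{-i-1}.
\]
If $R$ is separable then
\begin{equation}\label{traces}
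	\lambda(G)=\sum_{R(\alpha)=0}G(\alpha),\qquad
	\lambda^+(G)=\sum_{R(\alpha)=0}G(\alpha)\,\partial\alpha.
\end{equation}
For any $R$, the identity $(R'/R)^\partial=(R^\partial/R)'$ gives
\begin{equation}\label{closed}
	\partial\lambda(G)=\lambda(G^\partial)+\lambda^+(G').
\end{equation}

Assume from now on that $R$ is not a $p$-th power, and choose $n$ with
$Q^{n-1}\leq D<Q^n$. One of $R'$ and $R^\partial$ is non-zero. Hence $\lambda$ and
$\lambda^+$ do not both vanish on the polynomials of degree less than $Q^n$.

\subsection*{Construction of $\Theta$}
Let $W$ be the $K^\sep$-space of additive polynomials of degree less than $Q$, and put
$W_j=W\circ f^j$. Then
\[
	M=W_0\oplus\cdots\oplus W_{n-1}
\]
is the space of additive polynomials of degree less than $Q^n$. It is also the space of
additive functions on $V_n$, and $W_j\oplus\cdots\oplus W_{n-1}$ consists of those that
vanish on $V_j$.

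For $G\in\Sym M$ let $\overline G$ be the remainder modulo $f^n$ of the image of $G$ in
$K^\sep[X]$. Introduce a variable $y$ of degree one, and consider the linear form
\[
	G+yH\mapsto\lambda(\overline G)+\lambda^+(\overline H)
\]
on the graded space $\Sym M\oplus y\Sym M$. The powers $(f^j)^{p^i}$ with $j<n$ and
$p^i<Q$ form a basis of $M$. The monomials in this basis with all exponents below $p$ give
one polynomial of each degree less than $Q^n$. So our linear form is non-zero. Let $s$ be
the lowest degree in which it is non-zero, and let $T$ be its restriction to degree $s$.
Whenever we apply $T$, the argument is understood to have degree $s$.

For $u\in M$ the polynomial $u^p$ is congruent modulo $f^n$ to an element of $M$. By the
minimality of $s$,
\begin{equation}\label{trunc}
	T\text{ vanishes on the multiples of $u^p$, for every $u\in M$.}
\end{equation}

Let $\nabla\colon\Sym M\to\Sym M\oplus y\Sym M$ be the derivation that extends $\partial$
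and maps $u\in M$ to $u^\partial+u'(0)y$. Then
\begin{equation}\label{horizontal}
	\partial\,T(G)=T(\nabla G)\qquad\text{for }G\in\Sym^sM.
\end{equation}
By the Leibniz rule it suffices to check this on monomials in the $(f^j)^{p^i}$. If some
exponent is at least $p$, both sides vanish by \eqref{trunc}. Otherwise no reduction modulo
$f^n$ takes place, and \eqref{horizontal} is \eqref{closed}.

Since $f$ is monic, $z:=f^\partial$ lies in $W$. Its linear term is $X$. Put
$z_j=z\circ f^j\in W_j$ for $j<n$ and $y_j=a^jy+(f^j)^\partial$ for $j\leq n$. The chain
rule gives
\begin{equation}\label{chain}
	y_{j+1}=ay_j+z_j,\qquad \nabla z_j=y_j+z^\partial\circ f^j .
\end{equation}

The domain of $T$ is the direct sum of the spaces
\[
	Y\cdot\Sym^{e_0}W_0\cdots\Sym^{e_{n-1}}W_{n-1},
\]
where either $\sum e_j=s$ and $Y=1$, or $\sum e_j=s-1$ and $Y=y_n$. Fix the
lexicographically smallest multidegree $e=(e_0,\ldots,e_{n-1})$ on which $T$ is non-zero,
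and the corresponding $Y$. Then for each $j<n$:
\begin{equation}\label{lex}
\parbox{0.8\textwidth}{$T$ vanishes on every product that has $e_l$ factors from $W_l$ for
each $l<j$, fewer than $e_j$ factors from $W_j$, and all its other factors in
$W_{j+1}\oplus\cdots\oplus W_{n-1}\oplus K^\sep y_n$.}
\end{equation}
By \eqref{chain} this last space contains $y_{j+1}$.

Fix a generator $\xi_0$ of $V^0$. For every field embedding $\iota\colon A/a\to\Fb$ choose
an additive function $\epsilon_\iota\colon V_1\to\Fb$ with
$\epsilon_\iota(\phi_c(\xi_0))=\iota(c)$ for $c\in A$. Choose also a basis
$\eta_1,\eta_2,\ldots$ of the additive functions $V_1/V^0\to\Fb$. Together these form a
basis of $W$, and composition with $f^j$ gives a basis of $W_j$. Among the monomials
$\Gamma$ in these bases that have multidegree $e$ and satisfy $T(Y\Gamma)\neq0$, choose one
with the fewest factors of type $\epsilon$. We define
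\[
	\Theta=T(Y\Gamma)\in(K^\sep)^\times .
\]

\subsection*{The places not above $a$}

\begin{lemma}\label{away}
There are constants $C_w\geq1$, independent of $R$, depending only on the place of $K$
below $w$ and equal to $1$ for almost all of them, such that $|\Theta|_w\leq C_w$ for all
$w\nmid a$. If $R$ is a $p$-th power modulo $\pi^m$, then
$|\Theta|_w\leq C_w|\pi|_w^{m-1}$ for $w$ above $v$.
\end{lemma}

\begin{proof}
A factor of $\Gamma$ in $W_j$ takes values in $\Fb$ on $V_{j+1}$. Extend its restriction to
$V_{j+1}$ to an additive function $V_n\to\Fb$. This changes the factor by an element of
$W_{j+1}\oplus\cdots\oplus W_{n-1}$. By \eqref{lex} we may do so for all factors without
changing $\Theta$. Thus $\Theta=T(YG)$, where $G$ takes values in $\Fb$ on all of $V_n$.

Lagrange interpolation gives $\overline G=\sum_{\xi\in V_n}G(\xi)\delta_\xi$ with
\[
	\delta_\xi=\frac{f^n(X)}{a^n(X-\xi)}.
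\]
Differentiating $f^n(\xi)=0$ gives $(f^n)^\partial(\xi)=-a^n\partial\xi$. So $\Theta$ is an
$\Fb$-linear combination of the numbers
\[
	u_\xi=\lambda(\delta_\xi),\qquad
	u^+_\xi=a^n\bigl(\lambda^+(\delta_\xi)-\lambda(\delta_\xi)\,\partial\xi\bigr),
\]
and it suffices to bound these. Let $K_w$ be the completion of $K$ and $\pi_w\in K$ a
uniformizer. Put $L=K_w(V_n)$.

Suppose first that $w$ does not lie over $S$. Then $L/K_w$ is unramified, and $R$, $\xi$
and $\delta_\xi$ are integral. Since $\partial=\partial\pi_w\cdot d/d\pi_w$, we can take
$C_w=\max(1,|\partial\pi_w|_w)$. This equals $1$ away from the zeros of $da$. If $R$ is a
$p$-th power modulo $\pi^m$ then $R'$ and $dR/d\pi$ are divisible by $\pi^{m-1}$, which
gives the last assertion.

Now let $w$ lie over $S$, so that $|a|\geq1$. For a root $\alpha$ of $R$ we have
$\hat h_w(f^n(\alpha))<Qc_0$. Hence there is a $B\in K^\times$, independent of $R$, with
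\begin{equation}\label{bounded}
	|f^n(\alpha)|\leq|B|\qquad\text{for all roots $\alpha$.}
\end{equation}
We use nothing else about $R$. The numbers $u_\xi$ and $u_\xi^+$ depend continuously on the
coefficients of $R\in L[X]$, and \eqref{bounded} is an open condition. So we may assume
that $R$ is separable with $R(\xi)\neq0$, and use \eqref{traces}.

Choose $\rho>0$ such that $|f(x)|=|ax|$ for $|x|\leq\rho$. Put $x_j=f^j(\alpha-\xi)$, so
that $x_n=f^n(\alpha)$ and $\delta_\xi(\alpha)=x_n/(a^nx_0)$. If $|x_j|\leq\rho$ for all
$j<n$ then $|\delta_\xi(\alpha)|=1$. Otherwise let $j$ be the first index with
$|x_j|>\rho$. Then $|\delta_\xi(\alpha)|=|x_n|/|a^{n-j}x_j|\leq|B|/\rho$. This bounds
$u_\xi$.

For the other number, \eqref{traces} gives
\[
	u_\xi^+\,da=\sum_\alpha f^n(\alpha)\,\frac{d(\alpha-\xi)}{\alpha-\xi}.
\]
After division by $B$, the right hand side is a sum of traces, from finite separable
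extensions $L'/L$, of differentials with at most a simple pole. Let $\pi_L$ be a
uniformizer of $L$. Multiplication by $\pi_L$ makes these differentials regular, that is,
elements of $\mathfrak D_{L'/L}^{-1}\,d\pi_L$, where $\mathfrak D$ denotes the different.
Their traces are then regular as well. Therefore
\[
	|u_\xi^+|\leq|B|\cdot\Bigl|\frac{\partial\pi_L}{\pi_L}\Bigr|
	\leq|B|\cdot\Bigl|\frac{\partial\pi_w}{\pi_w}\Bigr|\cdot|\mathfrak D_{L/K_w}|^{-1}.
\]
It remains to bound the different of $L/K_w$ independently of $n$. If $w$ is infinite then
$L$ lies in the finite separable extension $K_w(\Lambda_w)$. If $w$ is finite then, as
$w\nmid a$, a fixed ramification group in the upper numbering acts trivially on the
$a$-adic Tate module of $E$ \cite[Theorem 1]{Mornev}. A bound on the upper ramification
breaks bounds the different \cite[Ch.~{\sc iv}]{Serre}.
\end{proof}

\subsection*{The places above $a$}
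Fix $w$ above $a$. We embed $K^\sep$, compatibly with $w$ and with $\Fb$, in a separable
closure of $\Fb((a))$, and extend scalars accordingly. Put $O=\Fb[[a]]$ and normalize the
valuation by $\ord a=1$. Since $a$ is unramified in $K$, the polynomials $f$ and $R$ have
coefficients in $O$. The derivation $\partial$ preserves $O$.

Let $W_O$ consist of the elements of $W$ with coefficients in $O$. It has the basis
$z,X^p,X^{p^2},\ldots,X^{Q/p}$. A monomial in the compositions of these elements with the
$f^j$ will be called \emph{standard}. Its \emph{weight} is the number of factors
$z_0,\ldots,z_{n-1}$ in it, counted with multiplicity. The next lemma is where we gain from
using $\lambda^+$ along with $\lambda$.

\begin{lemma}\label{divisible}
If $\gamma$ is a standard monomial of multidegree $e$ and weight $\kappa$, then
$\ord T(Y\gamma)\geq\lfloor\kappa/(p-1)\rfloor$.
\end{lemma}

\begin{proof}
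We prove the following by induction on $j$. Let $\gamma$ be a standard monomial in
$W_0,\ldots,W_{j-1}$ of multidegree $(e_0,\ldots,e_{j-1})$ and weight $\kappa$, and let $G$
be any standard monomial in $W_j,\ldots,W_{n-1}$. Then
\[
	({\rm A}_j)\quad\ord T(\gamma y_jG)\geq\Bigl\lfloor\frac{\kappa}{p-1}\Bigr\rfloor,
	\qquad
	({\rm B}_j)\quad\ord T(\gamma G)\geq\Bigl\lceil\frac{\kappa}{p-1}\Bigr\rceil.
\]
For $j=0$ this holds because $\lambda$ and $\lambda^+$ map $O[X]$ to $O$. For $j=n$ it
gives the lemma.

Assume it for some $j<n$. A monomial to be considered at stage $j+1$ has the form
$\tilde\gamma=\gamma z_j^i\nu$, with $\gamma$ as above and $\nu$ a standard monomial in
$W_j$ of weight zero. By \eqref{trunc} we may assume $i\leq p-1$. Put
$\tilde\kappa=\kappa+i$ and $\beta=\lfloor\tilde\kappa/(p-1)\rfloor$. Note that
\[
	\beta\leq\Bigl\lfloor\frac{\kappa}{p-1}\Bigr\rfloor+1,\qquad\text{and}\qquad
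	\beta\leq\Bigl\lceil\frac{\kappa}{p-1}\Bigr\rceil\ \text{ if }i\leq p-2 .
\]
Let $G$ be a standard monomial in $W_{j+1},\ldots,W_{n-1}$. By \eqref{chain},
\[
	T(\tilde\gamma y_{j+1}G)=a\,T(\gamma y_jz_j^i\nu G)+T(\gamma z_j^{i+1}\nu G).
\]
The first term has valuation at least $\beta$ by $({\rm A}_j)$. The second vanishes if
$i=p-1$, and otherwise has valuation at least $\beta$ by $({\rm B}_j)$. This proves
$({\rm A}_{j+1})$.

Next we show that
\begin{equation}\label{weak}
	\ord T(\tilde\gamma G)\geq\beta .
\end{equation}
If $i\leq p-2$ this follows from $({\rm B}_j)$. If $i=p-1$, replace one factor $z_j$ by
$y_{j+1}-ay_j$. The term with $y_{j+1}$ vanishes by \eqref{lex}, and $({\rm A}_j)$ applies
to the other.

If $p-1$ divides $\tilde\kappa$ then \eqref{weak} is $({\rm B}_{j+1})$. So let
$\tilde\kappa=(p-1)\beta+i_0$ with $1\leq i_0\leq p-2$, and put $x=T(\tilde\gamma G)\in O$.
By \eqref{horizontal},
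\[
	\partial x=T(\tilde\gamma\,\nabla G)+T(G\,\nabla\tilde\gamma).
\]
The derivation $\nabla$ kills the standard variables other than the $z_l$, and $z^\partial$
is an $O$-linear combination of $X^p,\ldots,X^{Q/p}$. By \eqref{chain}, $\nabla G$ is an
$O$-linear combination of terms $G_1$ and $y_{j+1}G_1$, with $G_1$ standard in
$W_{j+1},\ldots,W_{n-1}$. Hence $\ord T(\tilde\gamma\nabla G)\geq\beta$, by \eqref{weak}
and $({\rm A}_{j+1})$.

To compute $\nabla\tilde\gamma$ we replace each factor $z_l$ in turn by
\[
	\nabla z_l=a^{-1}y_{l+1}-a^{-1}z_l+z^\partial\circ f^l .
\]
The terms with $y_{l+1}$ contribute zero, by \eqref{lex}. The terms with $z_l$ contribute
$-\tilde\kappa x/a$ in total. The remaining terms involve monomials of the same multidegree
as $\tilde\gamma$ and of weight $\tilde\kappa-1$. As $i_0\geq1$, they have valuation at
least $\beta$ by \eqref{weak}. We conclude that
\[
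	\ord\,(\partial x+\tilde\kappa x/a)\geq\beta .
\]
Write $x=x_\beta a^\beta+\cdots$. The coefficient of $a^{\beta-1}$ in
$\partial x+\tilde\kappa x/a$ is
$(\beta+\tilde\kappa)x_\beta=(p\beta+i_0)x_\beta=i_0x_\beta$. So $x_\beta=0$, which proves
$({\rm B}_{j+1})$.
\end{proof}

Let $\#A/a=p^h$, and let $\iota_w\colon A/a\to\Fb$ be the embedding given by reduction at
$w$. Every embedding is $\iota=\iota_w^{p^i}$ for a unique $i$ with $0\leq i<h$. We put
\[
	\omega_w(\iota)=\frac1{p-1}-\frac1{p^h-1}\quad\text{if }i=0,\qquad
	\omega_w(\iota)=-\frac{p^i}{p^h-1}\quad\text{if }i>0 .
\]
These $h$ numbers add up to zero. Let $s_\iota$ be the number of factors of $\Gamma$ of the
form $\epsilon_\iota\circ f^j$. The calculation that follows is akin to the factorization
of Thakur's Gauss sums \cite{Thakur}.

\begin{lemma}\label{above}
$\ord\Theta\geq-1+\sum_\iota s_\iota\,\omega_w(\iota)$.
\end{lemma}

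\begin{proof}
Put $f_0=\prod_{\xi\in V^0}(X-\xi)$. Then $f=f_1\circ f_0$ with $f_0,f_1\in O[X]$ monic and
additive. The roots of $f$ outside $V^0$ are units. Hence $f_0/X$ is an Eisenstein
polynomial of degree $p^h-1$, and $f_1'(0)$ is a unit. So the roots of $f_1$ lie in $O$ and
are distinct modulo $a$. Interpolating on them shows that every $\eta_l$ lies in $W_O$.

Let $\varpi^{p^h-1}=a$. Then $\xi_0$ is a uniformizer of $O[\varpi]$. If an automorphism of
$O[\varpi]$ over $O$ sends $\xi_0$ to $\phi_c(\xi_0)$, then it sends $\varpi$ to
$\iota_w(c)\varpi$, because $\phi_c(\xi_0)/\xi_0\equiv c$ modulo $\varpi$. It follows that
the Galois equivariant additive maps $V^0\to\varpi O[\varpi]$ form a free $O$-module with
basis
\[
	\psi_i=(\varpi\,\epsilon_{\iota_w})^{p^i}|_{V^0},\qquad 0\leq i<h .
\]
In particular $X|_{V^0}=\sum o_i\psi_i$ with $o_i\in O$, and $o_0$ is a unit. Since
$\psi_{h-1}^p=a\psi_0$, the matrix that expresses $X,X^p,\ldots,X^{p^{h-1}}$ in the
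$\psi_i$ is triangular and invertible modulo $a$. So each $\psi_i$ is the restriction of an
element of $W_O$.

For $\xi\in V^0$ we have $z(\xi)=-a\,\partial\xi$. Also $\partial\varpi=-\varpi/a$.
Therefore
\[
	z|_{V^0}=o_0\psi_0-a\sum_i(\partial o_i)\psi_i ,
\]
and $\psi_0$ is even the restriction of an element of $Oz+aW_O$.

Since $\Gamma$ has the fewest possible factors of type $\epsilon$, we may replace each
$\epsilon_\iota$ by any element of $W$ with the same restriction to $V^0$ without changing
$\Theta$. We can thus assume that
\[
	\epsilon_{\iota_w}\in\varpi^{-1}(Oz+aW_O),\qquad
	\epsilon_{\iota_w^{p^i}}\in\varpi^{-p^i}W_O\quad(0<i<h).
\]
Now expand $\Gamma$ in standard monomials. Apart from its power of $\varpi$, each of the
$s_{\iota_w}$ factors of the first kind contributes a factor $a$ or a unit of weight. By
Lemma \ref{divisible}, together they contribute at least $s_{\iota_w}/(p-1)-1$ to the
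valuation of each term. The powers of $\varpi$ account for the rest of the formula.
\end{proof}

\begin{proof}[Proof of Proposition \ref{power}]
Suppose that $R$ is a $p$-th power modulo $\pi^m$ but not a $p$-th power. Let $L$ be a
finite Galois extension of $k$ that contains $K$, $\F_{p^h}$ and $\Theta$. For each place
of $k$, take the average of $\log|\Theta|_w$ over the places $w$ of $L$ above it. By the
product formula these averages add up to zero.

Because $k$ has constant field $\F_p$, the map $\Gal(L/k)\to\Gal(\F_{p^h}/\F_p)$ is
surjective. So as $w$ runs over the places above $a$, every embedding occurs equally often
as $\iota_w$. For each fixed $\iota$ the average of $\omega_w(\iota)$ is therefore zero.
The $s_\iota$ do not depend on $w$, so by Lemma \ref{above} the place $a$ contributes at
most $h\log p$.

By Lemma \ref{away} the other places contribute at most $C-C'(m-1)$, where $C$ and $C'>0$
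do not depend on $R$. Hence $m\leq1+(C+h\log p)/C'$, and any larger $m$ has the required
property.
\end{proof}

\section{Proof}\label{proof}

Let $v$, $b$ and $N$ be as in (L), and let $c_0$ and $m$ be as in Proposition \ref{power}.
Put $g=\phi_b$, a polynomial of degree $N$. Valuations above $v$ are normalized by
$\ord b=1$.

We have to produce a polynomial that is a $p$-th power modulo $b^m$. This is easy if the
degree of $x$ does not drop under iteration of $g$. We treat the drops by means of
ramification at $v$. The idea that they force ramification through Lubin--Tate theory, and
that ramification in turn yields a congruence, is taken from Hao \cite{Hao}, who works over
number fields.

The first lemma is the familiar congruence for Coleman's norm operator \cite{Coleman},
compare \cite[Lemma 2.1]{Hao}.

\begin{lemma}\label{norm}
Let $P_0=\prod(X-\alpha)\in O_v[X]$ be monic and put $P_i=\prod(X-g^i(\alpha))$. Then
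$P_i\equiv P_{i-1}$ modulo $b^i$ for all $i\geq1$.
\end{lemma}

\begin{proof}
Each coefficient of $P_{i+1}$ is the $N$-th power of the corresponding coefficient of
$P_i$, plus $b$ times a fixed polynomial over $O_v$ in the coefficients of $P_i$. The
$N$-th power map is the identity on the residue field, so $P_1\equiv P_0$ modulo $b$. The
general case follows by induction.
\end{proof}

Let $K'$ be the unramified extension of $K_v$ with residue field $\F_N$, and $O'$ its ring
of integers. Then $g$ is a Lubin--Tate polynomial over $O'$, and its formal group is the
additive group. By \cite{LT}, $E[b^j]$ is free of rank one over $O'/b^j$, with $b$ acting
as $g$, and $\Gal(K'(E[b^j])/K')=(O'/b^j)^\times$. The points of exact order $b^i$ have
valuation
\[
	\rho_i=\frac1{(N-1)N^{i-1}}.
\]

\begin{lemma}\label{open}
Let $F/K_v$ be a finite separable extension whose different has valuation at most $m$. Then
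every element of $1+b^{2m}O'$ acts on $E[b^j]$ as some element of $\Gal(F^\sep/F)$.
\end{lemma}

\begin{proof}
The abelian extension $FK'\cap K'(E[b^j])$ of $K'$ has a different of valuation at most
$m$. At least half of its characters have the full conductor. By the
conductor-discriminant formula that conductor divides $b^{2m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Put
\[
	\ell=2m,\qquad j=m(2\ell N+1),\qquad c=\frac{c_0}{pN^j}.
\]
We show by induction on $d=[K(x):K]$ that $d\mu(x)\geq c$. Let $x$ be a counterexample of
minimal degree. By Proposition \ref{power} it is integral above $v$. Put $x_i=g^i(x)$ and
$d_i=[K(x_i):K]$, so that $\mu(x_i)=N^i\mu(x)$.

The integer $d/d_1$ is at most $N$. If it were equal to $N$, then $x_1$ would be a
counterexample of smaller degree. Hence
\begin{equation}\label{drop}
	d/d_i\leq(N-1)N^{i-1}=1/\rho_i\qquad(i\geq1).
\end{equation}

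Since $g$ is separable, all $x_i$ have the same inseparable degree $q$ over $K$. Put
$u_i=x_i^q$ and $F_i=K(u_i)$. These fields are separable over $K$, and $[F_0:F_i]=d/d_i$.
The conjugates of $u_0$ over $F_j$ have the form $u_0+\xi^q$ with $\xi\in E[b^j]$, and for
exactly $d/d_i$ of them $\xi$ lies in $E[b^i]$. The different of $F_0/F_j$ divides the
derivative at $u_0$ of the minimal polynomial of $u_0$. So at every place above $v$ its
valuation is at most
\begin{equation}\label{different}
	q\sum_{i=1}^j\Bigl(\frac d{d_i}-\frac d{d_{i-1}}\Bigr)\rho_i
	\ \leq\ q\Bigl((j-1)\Bigl(1-\frac1N\Bigr)+1\Bigr)\ \leq\ q(j-m).
\end{equation}
Here we have used partial summation and \eqref{drop}. We now distinguish two cases.

\medskip
\emph{Case 1: either $q>1$, or the different of $F_j/K$ has valuation at least $m$ at every
place above $v$.}
Fix a place of $F_0$ above $v$, and let $\delta_i$ be the valuation there of the different
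of $F_i/K$. As $u_0$ is integral, $\ord(du_0/db)\geq-\delta_0$. We have
\[
	\frac{du_j}{db}=b^{qj}\,\frac{du_0}{db}+\theta,
\]
where $\theta$ comes from differentiating the coefficients of $(g^j)^q$. So $\theta$ is
integral, and it is zero if $q>1$. By \eqref{different} we have
$\delta_0\leq\delta_j+q(j-m)$. Both terms therefore have valuation at least $m-\delta_j$.

It follows that $\Tr_{F_j/K}(u_j^i\,du_j/db)\equiv0$ modulo $b^m$ for all $i\geq0$. If
$q=1$ then also $\Tr_{F_j/K}(u_j^i)\equiv0$ modulo $b^m$. Let $R_0$ be the minimal
polynomial of $u_j$ over $K$. Up to sign, these traces are the coefficients in the
expansions of $(dR_0/db)/R_0$ and $R_0'/R_0$ in powers of $1/X$. So the minimal polynomial
$R=R_0(X^q)$ of $x_j$ satisfies $dR/db\equiv R'\equiv0$ modulo $b^m$. This means that $R$
is a $p$-th power modulo $b^m$.

But $R$ is irreducible, and $d_j\mu(x_j)\leq N^jd\mu(x)<c_0$. This contradicts Proposition
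\ref{power}.

\medskip
\emph{Case 2: $q=1$, and the different of $F_j/K$ has valuation less than $m$ at some place
above $v$.}
Put $G=\Gal(K^\sep/F_j)$. For $\sigma\in G$ we have $\sigma x-x\in E[b^j]$. Use the given
place to make $E[b^j]$ an $O'$-module. By Lemma \ref{open}, every element of $1+b^\ell O'$
acts on it as an element of $G$.

Let $H$ be the set of differences $\sigma x-x$, for those $\sigma\in G$ that act trivially
on $E[b^j]$. This is a $G$-stable subgroup of $E[b^j]$, so it contains $b^\ell O'\eta$ for
every $\eta\in H$. It does not contain $E[b]$, since $d/d_1<N$. Every non-zero
$O'$-submodule of $E[b^j]$ contains $E[b]$, and we conclude that $g^\ell(H)=0$.

We now use the standard argument with a central element (Sah's lemma). Let $\tau\in G$ act
on $E[b^j]$ as $1+g^\ell$, and put $\eta=\tau x-x$. For any $\sigma\in G$ the elements
$\sigma\tau$ and $\tau\sigma$ agree on $E[b^j]$. Therefore
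\[
	\sigma\tau x-\tau\sigma x=(\sigma\eta-\eta)-g^\ell(\sigma x-x)
\]
lies in $H$. Applying $g^\ell$, we find that
\[
	\tilde x=g^{2\ell}(x)-g^\ell(\eta)
\]
is fixed by $G$. It is a non-torsion point of degree at most $d_j$, and
$\mu(\tilde x)=N^{2\ell}\mu(x)$. By the minimality of $d$ we must have $d/d_j<N^{2\ell}$.

So there are fewer than $2\ell N$ indices $i<j$ with $d_{i+1}<d_i$. By the choice of $j$
there is an $i\leq j-m$ with $d_i=d_{i+m}$. Apply Lemma \ref{norm} to the minimal
polynomial $P_0$ of $x_i$. Then $P_{m-1}$ and $P_m$ are the minimal polynomials of
$x_{i+m-1}$ and $x_{i+m}$. They are distinct, because $\mu$ takes different values on these
two points. Thus $R=P_mP_{m-1}^{p-1}$ is a $p$-th power modulo $b^m$, but not a $p$-th
power. It has degree at most $pd$, and its roots satisfy
$\mu(\alpha)\leq N^j\mu(x)<c_0/(pd)$. This again contradicts Proposition \ref{power}.
\end{proof}

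\section{Complex multiplication and other examples}\label{examples}

\begin{proof}[Proof of Theorem \ref{cmthm}]
Up to the value of $c$, the conclusion does not depend on the field of definition. It is
also invariant under isogeny, since an isogeny multiplies all local heights by its degree.

Let $k'=\End_{\bar k}(E)\otimes_Ak$ and let $A'$ be the integral closure of $A$ in $k'$.
Then $E$ is isogenous to the restriction to $A$ of a Drinfeld $A'$-module of rank one
\cite[\S4.7]{Goss}. Replacing $A$ by $A'$ does not change the torsion points, and changes
the normalization of the local heights only by bounded factors. So we may assume that
$r=1$.

Fix a sign function. We use the following facts from Hayes's theory, see \cite{Hayes} and
\cite[Ch.~7]{Goss}. Over $\bar k$ the module $E$ is isomorphic to a sign-normalized one.
Such a module is defined over the narrow Hilbert class field $K$ of $A$, and has good
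reduction at all finite places. There are infinitely many prime elements $b\in A$ of sign
one. Each of them splits completely in $K$, and satisfies $\phi_b\equiv X^{\#A/b}$ modulo
every place above it.

Choose two such prime elements $a$ and $b$ that generate distinct ideals. Then (C) holds
with $V^0=E[a]$, and (L) holds at any place above $b$.
\end{proof}

\begin{example}\label{noncm}
Let $A=\F_p[t]$, $K=k$ and $r\geq2$, and let $\tau$ denote the $p$-th power map. Choose
$c_1,\ldots,c_{r-1}\in A$ with
\[
	c_{r-1}(0)\neq0,\qquad c_i(1)=(-1)^i\quad(1\leq i<r),
\]
and define $E$ by
\[
	\phi_t=(1+c_1\tau+\cdots+c_{r-1}\tau^{r-1})(t+\tau).
\]
Then (C) holds with $a=t$ and $V^0=\ker(t+\tau)$. Modulo $t-1$ we have
$\phi_t\equiv1+(-1)^{r-1}\tau^r$, so (L) holds with $b=(-1)^{r-1}(t-1)$.

Suppose that some prime divides $c_{r-1}$ but not the preceding coefficient of the first
factor. At this prime $E$ has stable reduction of rank $r-1$. So $E$ does not have
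potentially good reduction there, and cannot have complex multiplication. A case of rank two
is $\phi_t=(1-(t^2-t+1)\tau)(t+\tau)$.
\end{example}

\section{The unit lattice}\label{units}

\begin{proof}[Proof of Corollary \ref{unitcor}]
Put $x=\exp_E(z)$. Since $x$ and the coefficients of $E$ are integral, $\hat h_w(x)=0$ for
all finite $w$. So there is an infinite $w$ with $\hat h_w(x)\geq c/d$. Let $\delta$ be the
distance from $z_w$ to $k_\infty\Lambda_w$. We may assume that $\delta\leq1$.

The quotient $k_\infty\Lambda_w/\Lambda_w$ is compact. Hence $\hat h_w\circ\exp_E$ is
bounded, say by $C$, on the points at distance at most $1$ from $k_\infty\Lambda_w$. Fix a
non-constant $a\in A$. For every $n\geq 0$ with $|a|_\infty^n\delta\leq1$ we get
$|a|_\infty^{rn}\hat h_w(x)\leq C$. Therefore $\delta>0$, and the largest such $n$ gives
\[
	c/d\leq\hat h_w(x)\leq C\,|a|_\infty^r\,\delta^r. \qedhere
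\]
\end{proof}

We close by indicating what the method leaves open.

\begin{remarks}\leavevmode
\begin{enumerate}
\item That the constant field is prime was used once, in the proof of Proposition
\ref{power}. If the constant field is larger, then $\iota_w$ runs only over the embeddings
that are linear over it, and the numbers $\omega_w(\iota)$ no longer average to zero. We do
not know whether Theorem \ref{cmthm} holds for the Carlitz module over $\F_4[t]$.

\item Condition (C) is what allows a single monomial $\Gamma$ to serve at all places above
$a$. We expect that neither (C) nor (L) is necessary for the conclusion of Theorem
\ref{mainthm}.

\item Denis's conjecture concerns the average of the local heights, not their maximum. Our
argument does not reach it, because \eqref{bounded} is needed for every root of $R$.
\end{enumerate}
\end{remarks}

\begin{thebibliography}{99}

\bibitem{BG}
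V.~Bosser and A.~Galateau.
Lower bounds for the canonical height on Drinfeld modules.
\emph{Int. Math. Res. Not.} 2019, no.~1, 165--200.

\bibitem{Coleman}
R.~Coleman.
Division values in local fields.
\emph{Invent. Math.} 53 (1979), 91--116.

\bibitem{Demangos}
L.~Demangos.
Lehmer problem and Drinfeld modules.
arXiv:1302.0152.

\bibitem{Denis}
L.~Denis.
Hauteurs canoniques et modules de Drinfeld.
\emph{Math. Ann.} 294 (1992), 213--223.

\bibitem{Dimitrov}
V.~Dimitrov.
A proof of the Schinzel--Zassenhaus conjecture on polynomials.
arXiv:1912.12545.

\bibitem{Goss}
D.~Goss.
\emph{Basic structures of function field arithmetic}.
Springer, 1996.

\bibitem{HS24}
P.~Habegger and H.~Schmidt.
Lower bounds for the canonical height of a unicritical polynomial and capacity.
\emph{Forum Math. Sigma} 12 (2024).

\bibitem{HS26}
P.~Habegger and H.~Schmidt.
Dynamical canonical heights and finite trees.
arXiv:2608.00774.

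\bibitem{Hao}
H.~Hao.
Dynamical Schinzel--Zassenhaus for some postcritically bounded iterations of prime-power
degree.
arXiv:2612.22361.

\bibitem{Hayes}
D.~Hayes.
A brief introduction to Drinfeld modules.
In \emph{The arithmetic of function fields}, de Gruyter, 1992, 1--32.

\bibitem{LT}
J.~Lubin and J.~Tate.
Formal complex multiplication in local fields.
\emph{Ann. of Math.} 81 (1965), 380--387.

\bibitem{Mornev}
M.~Mornev.
Local monodromy of Drinfeld modules.
arXiv:2305.17579.

\bibitem{Poonen}
B.~Poonen.
Local height functions and the Mordell--Weil theorem for Drinfeld modules.
\emph{Compositio Math.} 97 (1995), 349--368.

\bibitem{Serre}
J.-P.~Serre.
\emph{Local fields}.
Springer, 1979.

\bibitem{Taelman10}
L.~Taelman.
A Dirichlet unit theorem for Drinfeld modules.
\emph{Math. Ann.} 348 (2010), 899--907.

\bibitem{Taelman12}
L.~Taelman.
Special $L$-values of Drinfeld modules.
\emph{Ann. of Math.} 175 (2012), 369--391.

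\bibitem{Thakur}
D.~Thakur.
Gauss sums for function fields.
\emph{J. Number Theory} 37 (1991), 242--252.

\end{thebibliography}

\end{document}
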